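\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs,hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cm}{{\mathfrak{c}}}
\newcommand{\co}{\colon\thinspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title{Homological higher generation by abelian subgroups\\ in compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Antol\'in-Camarena, Gritschacher and Villarreal proved that a compact Lie group $G$ is abelian if the space $E(2,G)$ has trivial homotopy groups in degrees $1$, $2$ and $4$. We show that it is enough for $H_1(E(2,G);\Z)$ and $\pi_4(E(2,G))\otimes\Q$ to vanish, and that it is also enough for $E(2,G)$ to be rationally acyclic. We then answer their splitting question in the negative: $SU(3)$ is not a homotopy retract of $\Omega E(2,SU(3))$.
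\end{abstract}

\section{Introduction}

The cosets of the abelian subgroups of a discrete group $G$ form a poset, whose order complex we denote by $\mathscr{C}(\mathcal{A},G)$. It belongs to a class of complexes introduced by Abels and Holz \cite{AH} to measure how well a family of subgroups generates a group, and it is simply connected only when $G$ is abelian. For a topological group its place is taken by the space $E(2,G)$ of Adem, Cohen and Torres-Giese \cite{ACT}. Antol\'in-Camarena, Gritschacher and Villarreal \cite[Theorem 1]{AGV} proved that a compact Lie group is abelian if and only if $\pi_i(E(2,G))=0$ for $i=1,2,4$. Their main tool is a commutator map
\[
\cm\co E(2,G)\to B[G,G]\,.
\]
The criterion is still quoted in this form in recent work \cite{AFS}.

Our main result weakens all three of its hypotheses. The fundamental group is replaced by its abelianization, the condition on $\pi_2$ is dropped, and $\pi_4$ is allowed to have torsion. We also obtain two criteria which involve homology alone.

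\begin{samepage}
\begin{theorem}\label{thm:main}
Let $G$ be a compact Lie group. Each of the following conditions implies the others:
\begin{enumerate}[(1)]
\item $G$ is abelian;
\item $E(2,G)$ is rationally acyclic;
\item $H_1(E(2,G);\Z)=0$ and $\pi_4(E(2,G))\otimes\Q=0$;
\item $H_1(E(2,G);\Z)=0$ and $H_i(E(2,G);\Q)=0$ for $i=2,4$.
\end{enumerate}
\end{theorem}
\end{samepage}

These conditions are sharp: no degree can be omitted from (3) or (4), no other degree can replace $4$ in (3), and (2) cannot be restricted to a bounded range of degrees (Remark \ref{rem:sharp}).

For a non-abelian finite group the theorem says that $\mathscr{C}(\mathcal{A},G)$ has non-zero first homology and non-zero reduced rational homology. The map $\cm$ gives no information on $H_1$ when $[G,G]$ is perfect, and to treat this case we use the classification of finite simple groups. The classification is not needed for (2), nor for the versions of (3) and (4) in which $E(2,G)$ is assumed simply connected.

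The closest precedent for (1) $\Longleftrightarrow$ (2) is due to Adem and G\'omez \cite[Corollary 7.5]{AG}, who proved it for connected $G$ and a subspace of $E(2,G)$. Villarreal \cite{V} showed that $\pi_1([G,G])$ is a direct summand of $\pi_2(E(2,G))$. For finite groups, Torres-Giese \cite{TG} studied the Euler characteristic of $E(2,G)$, and a connection between its first homology and the odd order theorem was noticed in \cite{ACT}. For the poset of cosets of all proper subgroups, Shareshian and Woodroofe \cite{SW} ruled out $\F_2$-acyclicity, using Smith theory and the classification.

In \cite[Question 21]{AGV} it is asked whether $\Omega\cm$ always has a homotopy section, which would account for the criterion by making $[G,G]$ a factor of $\Omega E(2,G)$. A section exists for $SU(2)$ \cite{AGV}. By work of Villarreal \cite{V} and of G\'omez, Torres-Castillo and Villarreal \cite{GTV}, it also exists whenever the identity component of $G$ is abelian. In general the answer is no.

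\begin{theorem}\label{thm:split}
The group $SU(3)$ is not a homotopy retract of $\Omega E(2,SU(3))$. In particular, $\Omega\cm\co\Omega E(2,SU(3))\to SU(3)$ has no section up to homotopy.
\end{theorem}

\section{Affinely commuting elements and the commutator map}\label{sec:prelim}

We follow the notation of \cite{AGV}. A tuple $(g_0,\dots,g_k)\in G^{k+1}$ is \emph{affinely commutative} if the elements $g_i^{-1}g_j$ commute with one another. These tuples form a simplicial space, with faces deleting and degeneracies repeating an entry, and $E(2,G)$ is its realization. Any two elements of $G$ span an edge, so $E(2,G)$ is path connected. It is contractible if $G$ is abelian.

The commuting tuples in the bar construction form a subspace $i\co B(2,G)\to BG$. Inverting all entries gives an involution $\phi^{-1}$ of $B(2,G)$. The maps $q\co E(2,G)\to B(2,G)$ and $\cm\co E(2,G)\to B[G,G]$ send $(g_0,\dots,g_k)$ to
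\[
(g_0^{-1}g_1,\dots,g_{k-1}^{-1}g_k)\qquad\text{and}\qquad([g_0,g_1],\dots,[g_{k-1},g_k])\,,
\]
respectively, where $[g,h]=g^{-1}h^{-1}gh$. Both are natural in $G$. We will use the following facts.

\begin{enumerate}[(a)]
\item If $G$ is discrete, then $E(2,G)\simeq\mathscr{C}(\mathcal{A},G)$. Its fundamental group is generated by the edge loops $1\to g\to h\to 1$, and $\cm_*\co\pi_1(E(2,G))\to[G,G]$ is onto \cite[Section 2 and Proposition 9]{AGV}.
\item The map $iq$ is null-homotopic, as it factors through $EG$. The map $i\phi^{-1}q$ is homotopic to $\cm$ followed by $B[G,G]\to BG$ \cite[Remark 11]{AGV}.
\item The map $\cm_*\co\pi_4(E(2,SU(2)))\to\pi_4(BSU(2))$ is onto \cite[Lemma 17]{AGV}.
\end{enumerate}

\begin{lemma}\label{lem:quot}
A continuous surjective homomorphism $G\to Q$ onto a discrete group induces a surjection $H_1(E(2,G);\Z)\to H_1(E(2,Q);\Z)$.
\end{lemma}
\begin{proof}
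Each of the generating loops in (a) lifts to $E(2,G)$.
\end{proof}

\section{Finite groups}

The rational statement follows from a fixed point count, of the kind used for subgroup posets by Brown \cite{Br}.

\begin{proposition}\label{prop:finQ}
If $G$ is finite and $E(2,G)$ is rationally acyclic, then $G$ is abelian.
\end{proposition}
\begin{proof}
Let $g\in G$ act on $\mathscr{C}(\mathcal{A},G)$ by left translation. By (a), its Lefschetz number is $1$. As the action preserves the order, this number is the Euler characteristic of the subposet of fixed cosets.

A coset $xA$ is fixed if and only if $x^{-1}gx\in A$. In that case $\kappa(xA):=x^{-1}gx$ does not depend on the representative $x$, because $A$ is abelian. Hence $\kappa$ is constant along inclusions, and the fixed subposet is the disjoint union of the fibers of $\kappa$, indexed by the conjugates of $g$. Right translation $xA\mapsto xAy=xy(y^{-1}Ay)$ is an automorphism of the fixed subposet which carries $\kappa^{-1}(h)$ to $\kappa^{-1}(y^{-1}hy)$. So all fibers have the same Euler characteristic, and the number of conjugates of $g$ divides $1$.
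\end{proof}

For the first homology we need a fact about simple groups. It is a routine refinement of the known existence of a non-trivial cyclic Sylow subgroup \cite{KLST}.

\begin{lemma}\label{lem:cfsg}
For every non-abelian finite simple group $S$ there is a prime $p$ which divides $|S|$, does not divide $|\Out(S)|$, and for which the Sylow $p$-subgroups of $S$ are cyclic.
\end{lemma}
\begin{proof}
We go through the classification, taking the orders of $S$ and $\Out(S)$ from \cite{Atlas}. If $S$ is alternating, sporadic or the Tits group, then $\Out(S)$ is a $2$-group. The largest prime divisor of $|S|$ is odd and divides $|S|$ exactly once (by Bertrand's postulate in the alternating case), so it will do.

Let $S$ be of Lie type with parameter $q=r^f$, where $r$ is prime. Every prime divisor of $|\Out(S)|$ divides $6f(q^2-1)$, and in type $A_1$ it divides $2f$. Define $e$ by the following table.
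\[
\begin{array}{l|c||l|c}
\text{type}&e&\text{type}&e\\ \hline
A_{n-1}&n&{}^2B_2&4\\
{}^2A_{n-1},\ n\geqslant3\text{ odd}&2n&G_2,\ {}^2G_2&6\\
{}^2A_{n-1},\ n\geqslant4\text{ even}&2n-2&{}^3D_4,\ F_4,\ {}^2F_4,\ E_6&12\\
B_n,\ C_n,\ {}^2D_n&2n&{}^2E_6,\ E_7&18\\
D_n,\ n\geqslant4&2n-2&E_8&30
\end{array}
\]
The cyclotomic polynomial $\Phi_e(q)$ occurs exactly once in the order formula for $S$, and no $\Phi_{je}(q)$ with $j>1$ occurs. Suppose that $r$ has multiplicative order $ef$ modulo a prime $p$. Then $q$ has order $e$ modulo $p$, so a Sylow $p$-subgroup of $S$ is non-trivial and cyclic \cite[Theorem 4.10.2]{GLS}. Since $p\equiv1\pmod{ef}$, the prime $p$ does not divide $2f$. If $e\geqslant3$, it does not divide $3(q^2-1)$ either. So $p$ has the required properties.

By Zsigmondy's theorem such a prime exists unless $ef=2$ and $r+1$ is a power of $2$, or $r=2$ and $ef=6$. In the first case $S=PSL_2(r)$, and we take $p=r$. In the second case we take $p=7$ for $PSL_2(8)$, $PSL_3(4)$, $Sp_6(2)$ and $\Omega_8^+(2)$, $p=31$ for $PSL_6(2)$, and $p=5$ for $PSU_4(2)$.
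\end{proof}

Let us call a function $f\co G\to\Z/p$ a \emph{local character} if $f(ab)=f(a)+f(b)$ whenever $a$ and $b$ commute. To construct one it suffices to define $f$ on the elements of $p$-power order, additively on commuting pairs. One then extends it by evaluating on the $p$-part of each element.

\begin{lemma}\label{lem:local}
If $G$ is finite and $H_1(E(2,G);\Z)=0$, then every local character of $G$ is a homomorphism.
\end{lemma}
\begin{proof}
For a local character $f$, the function $(g,h)\mapsto f(g^{-1}h)$ is a simplicial $1$-cocycle on $E(2,G)$. It must be a coboundary, say $f(g^{-1}h)=u(h)-u(g)$. Setting $g=1$ gives $f=u-u(1)$, and hence $f(g^{-1}h)=f(h)-f(g)$.
\end{proof}

\begin{proposition}\label{prop:finH1}
If $G$ is finite and $H_1(E(2,G);\Z)=0$, then $G$ is abelian.
\end{proposition}
\begin{proof}
Let $G$ be a counterexample of least order, and put $B=[G,G]$. By Lemma \ref{lem:quot} all proper quotients of $G$ are abelian, so $B$ lies in every non-trivial normal subgroup. By (a), $B$ is perfect. Therefore $B=S_1\times\dots\times S_m$ is a product of non-abelian simple groups which $G$ permutes transitively. The centralizer of $B$ is normal and does not contain $B$, so it is trivial.

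Choose $p$ for $S_1$ as in Lemma \ref{lem:cfsg}, and let $C$ be a Sylow $p$-subgroup of $S_1$. As $G/B$ is abelian and acts transitively, all the $S_i$ have the same normalizer $N$. The group $N/B$ embeds in $\prod_i\Out(S_i)$, and so has order prime to $p$. It follows that
\begin{equation}\label{eq:free}
\text{a $p$-element of $G$ which normalizes some $S_i$ lies in $B$.}
\end{equation}
We will contradict Lemma \ref{lem:local} by finding a local character which is not constant on some coset of $B$.

\emph{Case 1: $p$ does not divide $|G/B|$.} Then all $p$-elements lie in $B$. Let $\lambda\co C\to\Z/p$ be a surjective homomorphism, and extend it by zero to all $p$-elements of $S_1$. Any other Sylow $p$-subgroup of $S_1$ meets the cyclic group $C$ in a proper subgroup, which lies in $\ker\lambda$. So $\lambda$ is a homomorphism on every Sylow $p$-subgroup of $S_1$. Composing with the projection $B\to S_1$ gives a local character of $G$ which is not constant on $B$.

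\emph{Case 2: $p$ divides $|G/B|$.} Fix a surjective homomorphism $\chi\co G\to\Z/p$. Let $g$ be a $p$-element with $\chi(g)\neq0$, and let $d$ be the order of $gB$ in $G/B$. Then $p$ divides $d$, and by \eqref{eq:free} every orbit of $\langle g\rangle$ on $\{1,\dots,m\}$ has length $d$. Write $g^d=(x_1,\dots,x_m)\in B$ and set
\[
I(g):=\{i\mid x_i\text{ has order }|C|\}\,.
\]
This set is invariant under the centralizer of $g$. Let $X$ be the set of $p$-elements $g$ for which $\chi(g)\neq0$ and $I(g)$ is a single $\langle g\rangle$-orbit.

We claim that if $g\in X$, and $h$ is a $p$-element commuting with $g$ such that $\chi(h)\neq0$, then $h\in X$. Pick $i\in I(g)$. Since $h$ preserves $I(g)$, some $b=g^{-k}h$ fixes $i$. By \eqref{eq:free} we have $b=(b_1,\dots,b_m)\in B$. From $\chi(h)=k\chi(g)$ we see that $p\nmid k$. So $hB$ has order $d$, and $\langle h\rangle$ has the same orbits as $\langle g\rangle$. The $j$-th coordinate of $h^d$ is $x_j^kb_j^d$. The $p$-elements $x_j$ and $b_j$ commute, so they lie in a common cyclic Sylow subgroup of $S_j$. As $p\mid d$ and $p\nmid k$, the element $x_j^kb_j^d$ generates this subgroup if and only if $x_j$ does. Thus $I(h)=I(g)$, proving the claim.

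Define $f$ on $p$-elements by $f=\chi$ on $X$ and $f=0$ elsewhere. By the claim, the restriction of $f$ to any abelian $p$-subgroup is either $\chi$ or $0$. So $f$ extends to a local character.

Finally, let $P$ be a Sylow $p$-subgroup of $G$, so that $P\cap B=C_1\times\dots\times C_m$ with $C_i$ a Sylow subgroup of $S_i$. Choose $g\in P$ with $\chi(g)\neq0$, and keep the notation $d$ and $x_i$. Let $R$ be a set of representatives for the $\langle g\rangle$-orbits. For $c\in\prod_{i\in R}C_i$ we have
\[
(cg)^d=c\,(gcg^{-1})\cdots(g^{d-1}cg^{1-d})\,g^d\,.
\]
For $i\in R$ the $i$-th coordinate of this element is $c_ix_i$, which can be any element of $C_i$. So we may choose $c$ to make $I(cg)$ a single orbit, or to make it empty. Hence $f$ takes both values $\chi(g)$ and $0$ on $Bg$.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}

It remains to show that each of (2), (3) and (4) forces the identity component $G_0$ to be central. The first step is a rational form of \cite[Proposition 14]{AGV}, and rests on the same idea.

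\begin{lemma}\label{lem:four}
If $G_0$ is non-abelian, then $\pi_4(E(2,G))\otimes\Q$ and $H_4(E(2,G);\Q)$ are non-zero.
\end{lemma}
\begin{proof}
Choose a non-trivial homomorphism $SU(2)\to G$ and an embedding $G\subseteq U(N)$. A non-trivial representation of $SU(2)$ has non-zero second Chern class. By (c) and naturality, there is therefore a map $S^4\to E(2,G)$ whose composite with $E(2,G)\to B[G,G]\to BU(N)$ is non-zero on $H^4(-;\Q)$.
\end{proof}

For the next three statements assume that $G_0=T$ is a torus. Let $\pi=G/T$ and $n=|\pi|$. We write $T$ additively when convenient, and let $G$ act on it by conjugation. Choose coset representatives $\sigma_\gamma$ for $\gamma\in\pi$, and define $t(g,\gamma)\in T$ by $g\sigma_\gamma=t(g,\gamma)\sigma_{g\gamma}$. Then $t(gh,\gamma)=t(g,h\gamma)+g\cdot t(h,\gamma)$. So the transfer $\tau(g):=\sum_\gamma t(g,\gamma)$ is a continuous map $G\to T$ satisfying
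\begin{equation}\label{eq:tau}
\tau(gh)=\tau(g)+g\cdot\tau(h)\,,\qquad\tau(t)=nt\quad\text{for }t\in T\,.
\end{equation}

\begin{lemma}\label{lem:central}
If $T$ is central, then there is a finite subgroup $F\subseteq G$ such that $G=TF$ and $E(2,F)\simeq E(2,G)$.
\end{lemma}
\begin{proof}
By \eqref{eq:tau}, $\tau$ is a homomorphism whose restriction to $T$ is onto with finite kernel. So $F=\ker\tau$ is finite, and $G$ is the central product of $T$ and $F$. By \cite[Lemma 1]{V}, forming a central product with an abelian Lie group does not change the homotopy type of $E(2,-)$.
\end{proof}

\begin{lemma}\label{lem:two}
If $T$ is not central, then $H_2(E(2,G);\Q)\neq0$.
\end{lemma}
\begin{proof}
The map $g\mapsto g^n$ takes values in $T$ and is multiplicative on commuting elements. Applying it to each entry of a simplex gives a map $B(2,G)\to BT$. Let $\nu\co E(2,G)\to BT$ be its composite with $q$.

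Choose $a\in G$ which does not centralize $T$. The edge loops $1\to t\to a\to1$ define a map $T\to\Omega E(2,G)$. Its composite with $\Omega\nu\co\Omega E(2,G)\to\Omega BT\simeq T$ is homotopic to
\[
t\mapsto t^n(t^{-1}a)^na^{-n}\,.
\]
In additive notation this is the endomorphism $n-\sum_{j=0}^{n-1}a^j$ of $T$. On the Lie algebra its kernel is the fixed space of $a$, so it is non-zero. Hence $\nu$ maps $\pi_2(E(2,G))$ non-trivially to the torsion-free group $\pi_2(BT)\cong H_2(BT;\Z)$, and the lemma follows from naturality of the Hurewicz map.
\end{proof}

The next proposition is what allows us to dispense with $\pi_2$.

\begin{proposition}\label{prop:susp}
If $\pi$ is abelian and $T$ is not central, then $\pi_k(E(2,G))\otimes\Q\neq0$ for every $k\geqslant2$.
\end{proposition}
\begin{proof}
Let $\Lambda$ be the character lattice of $T$, and choose a non-trivial irreducible $\Q\pi$-submodule $V\subseteq\Lambda\otimes\Q$. Let $T'$ be the quotient torus of $T$ with character lattice $\Lambda\cap V$. We denote the quotient map by $t\mapsto\bar t$. The kernel $Z$ of the action of $G$ on $T'$ is a proper open normal subgroup.

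Let $a\in G\setminus Z$. Since $\pi$ is abelian, the kernel of $1-a$ on $V$ is a submodule, and hence zero. So $1-a$ is an isogeny of $T'$, and $\sum_{j=0}^{n-1}a^j=0$ on $T'$. It follows that the endomorphism $r_a:=-\sum_{j=0}^{n-1}ja^j$ of $T'$ satisfies $r_a(1-a)=n$. Define a continuous map
\[
f\co G\setminus Z\to T'\,,\qquad f(a):=n\,r_a\,\overline{\tau(a)}\,.
\]
If $a,b\notin Z$ commute, then \eqref{eq:tau} gives $(1-b)\tau(a)=(1-a)\tau(b)$. Projecting to $T'$ and applying $r_ar_b$, we find that $f(a)=f(b)$. Also by \eqref{eq:tau},
\begin{equation}\label{eq:f}
f(ta)=n^2r_a\bar t+f(a)\quad\text{for }t\in T\,.
\end{equation}

Let $Y$ be the unreduced suspension of $T'\times T'$. We define $\Psi\co E(2,G)\to Y$ on the point with vertices $(g_0,\dots,g_k)$ and barycentric coordinates $(s_0,\dots,s_k)$. Its suspension coordinate is $\sum_{g_j\notin Z}s_j$. If there are indices with $g_i\in Z$ and $g_j\notin Z$, its coordinate in $T'\times T'$ is
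\[
\bigl(f(g_i^{-1}g_j),\,f(g_jg_i^{-1})\bigr)\,.
\]
If there are none, the suspension coordinate is $0$ or $1$, and nothing more is needed. The choice of $i$ and $j$ does not matter. Indeed, the elements $a_i=g_0^{-1}g_i$ commute, hence so do all the $g_i^{-1}g_j=a_i^{-1}a_j$, and so do all the $g_jg_i^{-1}=g_0a_ja_i^{-1}g_0^{-1}$. The definition is therefore compatible with faces and degeneracies. It is continuous because $Z$ is open and closed.

Now fix $a\notin Z$. The simplices with all vertices in $T$ form a copy of the contractible space $ET$, and so do those with all vertices in $Ta$. Joining these two subspaces by the edges $(x,ya)$, for $x,y\in T$, gives a double mapping cylinder $D$ with a map to $E(2,G)$. Collapsing the two ends is a homotopy equivalence from $D$ to the suspension of $T\times T$. By \eqref{eq:f}, the composite $D\to E(2,G)\to Y$ is this collapse followed by the suspension of
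\[
(x,y)\mapsto\bigl(n^2r_a(\bar y-\bar x)+f(a),\ n^2r_a(\bar y-a\bar x)+f(a)\bigr)\,.
\]
Since $r_a$ and $1-a$ are isogenies, this is a translate of a surjective homomorphism $T\times T\to T'\times T'$. Such a homomorphism becomes an isogeny after precomposition with a suitable homomorphism $T'\times T'\to T\times T$. We obtain a map $Y\to E(2,G)$ whose composite with $\Psi$ is a rational homology equivalence.

As $Y$ is simply connected, it follows that $\pi_k(Y)\otimes\Q$ embeds in $\pi_k(E(2,G))\otimes\Q$. Finally, $S^2\vee S^2$ is a homotopy retract of $Y$, and $\pi_k(S^2\vee S^2)\otimes\Q\neq0$ for all $k\geqslant2$ by Hilton's theorem.
\end{proof}

\begin{mainagain}
Let $G$ be a compact Lie group. Each of the following conditions implies the others:
\begin{enumerate}[(1)]
\item $G$ is abelian;
\item $E(2,G)$ is rationally acyclic;
\item $H_1(E(2,G);\Z)=0$ and $\pi_4(E(2,G))\otimes\Q=0$;
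\item $H_1(E(2,G);\Z)=0$ and $H_i(E(2,G);\Q)=0$ for $i=2,4$.
\end{enumerate}
\end{mainagain}
\begin{proof}
If (1) holds, then $E(2,G)$ is contractible and the other conditions follow. Conversely, assume one of (2), (3) and (4). By Lemma \ref{lem:four}, $G_0=T$ is a torus. Under (2) or (4), $T$ is central by Lemma \ref{lem:two}. Under (3), Lemma \ref{lem:quot} and Proposition \ref{prop:finH1} show that $G/T$ is abelian, and then $T$ is central by Proposition \ref{prop:susp}.

In all cases Lemma \ref{lem:central} provides a finite subgroup $F$ with $G=TF$ and $E(2,F)\simeq E(2,G)$. By Proposition \ref{prop:finQ} or Proposition \ref{prop:finH1}, $F$ is abelian. Hence so is $G$.
\end{proof}

If $E(2,G)$ is assumed simply connected, both uses of Proposition \ref{prop:finH1} can be replaced by (a), and the proof is independent of the classification.

\begin{remark}\label{rem:sharp}
The space $E(2,Q_8)$ is a bouquet of circles \cite[Proposition 8.8]{ACT}, while by \cite{low}
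\[
E(2,O(2))\simeq S^2\vee S^2\vee S^3\qquad\text{and}\qquad E(2,SU(2))\simeq S^4\vee\Sigma^4\mathbb{RP}^2\,.
\]
So no degree can be omitted from (3) or (4).

The example of $SU(2)$ also shows that the only degree which could replace $4$ in (3) is $7$. This is excluded by $G=SU(3)$. Here $E(2,G)$ is $3$-connected, with rational cohomology ring $(H^*(G/T)\otimes H^*(G/T))^W$, where $T$ is a maximal torus and $W$ is the Weyl group \cite[Section 3 and Corollary 7.4]{AG}. This ring lies in even degrees. In degree $4$ it is spanned by $\sum_iy_i\otimes y_i$, where the $y_i\in H^2(G/T)$ are the standard weights. The square $\sum_{i,j}y_iy_j\otimes y_iy_j$ is non-zero, so the minimal model has no generator of degree $7$.

Lastly, let $G$ be extraspecial of order $p^{2r+1}$ with $r\geqslant2$. Then $E(2,G)$ has finite fundamental group, and its universal cover is a bouquet of $r$-spheres up to homotopy \cite{Okay}. Letting $r$ grow, we see that no bounded range of degrees suffices in (2), and that $H_1$ cannot be taken with rational coefficients in (3) or (4).
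\end{remark}

\section{Failure of the splitting}

In this section $G=SU(3)$. The obstruction to a splitting comes from the symmetric products
\[
M:=SP^3(BS^1)\subseteq K:=SP^\infty(BS^1)\,.
\]
Let $P_j\in H^{2j}(K;\Z)$ be the additive extension of $x^j\in H^{2j}(BS^1;\Z)$. Its pullback to $(BS^1)^k$ is the power sum $x_1^j+\dots+x_k^j$. By the Dold--Thom theorem \cite{DT}, these classes define a weak equivalence $K\to\prod_{j\geqslant1}K(\Z,2j)$. By a theorem of Steenrod and Dold \cite{Dold}, the map $H_*(M;\Z)\to H_*(K;\Z)$ is split injective.

\begin{lemma}\label{lem:U}
There is a class $U\in H^8(K,M;\F_2)$ which maps to $P_1^4+P_2^2\in H^8(K;\F_2)$ and satisfies $\Sq^2U=0$.
\end{lemma}
\begin{proof}
By Newton's identities, the class
\[
\rho:=P_1^4-6P_1^2P_2+3P_2^2+8P_1P_3-6P_4
\]
corresponds to $24$ times the fourth elementary symmetric function. It therefore vanishes in $H^*(M;\Q)=\Q[x_1,x_2,x_3]^{\Sigma_3}$.

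The spaces $K(\Z,2j)$ have no integral homology in degrees $1,3,5,7$. So $H_7(K;\Z)=0$ by the K\"unneth theorem, and hence $H_7(M;\Z)=0$. Thus $H^8(M;\Z)$ is torsion-free, and $\rho$ restricts to zero on $M$ integrally. Its reduction $P_1^4+P_2^2$ then lifts to a class $U\in H^8(K,M;\F_2)$.

The image of $\Sq^2U$ in $H^{10}(K;\F_2)$ is
\[
\Sq^2\bigl((P_1^2+P_2)^2\bigr)=\bigl(\Sq^1(P_1^2+P_2)\bigr)^2=0\,,
\]
since the $P_j$ are integral classes. As $H^*(K;\F_2)\to H^*(M;\F_2)$ is onto, the map $H^*(K,M;\F_2)\to H^*(K;\F_2)$ is injective. Hence $\Sq^2U=0$.
\end{proof}

We compare this relation with the projective plane of $G$, a device familiar from the theory of $H$-spaces \cite{BT}.

\begin{proposition}\label{prop:even}
For every map $f\co\Sigma G\to M$, the class $f^*P_2\in H^4(\Sigma G;\Z)\cong\Z$ is even.
\end{proposition}
\begin{proof}
Suppose that it is odd. Let $\Sigma G=B_1G\subseteq B_2G\subseteq\cdots$ be the filtration of the bar construction $BG$. The reduced cohomology of $\Sigma G$ lies in degrees $4$, $6$ and $9$, and the Chern classes $c_2$ and $c_3$ restrict to generators in degrees $4$ and $6$. So all the classes $f^*P_j$ extend over $BG$. By the description of $K$ and the homotopy extension property, $f$ extends to a map of pairs
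\[
F\co(BG,\Sigma G)\to(K,M)\,.
\]
Modulo $2$ we have $F^*P_1=0$ and $F^*P_2=c_2$. So $F^*U$ maps to $c_2^2\neq0$ in $H^8(BG;\F_2)$, and in particular $F^*U\neq0$.

The quotient $B_kG/B_{k-1}G\cong\Sigma^kG^{\wedge k}$ is $(4k-1)$-connected. Hence restriction to $B_2G$ gives isomorphisms
\[
H^j(BG,\Sigma G;\F_2)\cong\widetilde H^j(\Sigma^2G\wedge G;\F_2)\qquad(j\leqslant10)\,,
\]
which commute with Steenrod squares. Recall that $H^*(G;\F_2)$ is an exterior algebra on classes $z_3$ and $z_5=\Sq^2z_3$. The only non-zero class in degree $8$ on the right is the double suspension of $z_3\otimes z_3$, so this class corresponds to $F^*U$. But
\[
\Sq^2(z_3\otimes z_3)=z_5\otimes z_3+z_3\otimes z_5\neq0\,,
\]
which contradicts Lemma \ref{lem:U}.
\end{proof}

A commuting $k$-tuple in $G$ has three joint eigenvalues in $(S^1)^k$. They depend continuously on the tuple as a point of $SP^3((S^1)^k)$, and they are compatible with faces and degeneracies. Geometric realization commutes with finite products and with quotients by finite groups, so we obtain a map $\varepsilon\co B(2,G)\to M$.

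\begin{lemma}\label{lem:chern}
In $H^4(E(2,G);\Q)$ we have $q^*\varepsilon^*P_2=-\cm^*c_2$.
\end{lemma}
\begin{proof}
Let $T\subseteq G$ be the diagonal torus and $W$ the Weyl group. Every commuting tuple in $G$ is conjugate into $T$. So by \cite[Theorem 6.1]{ACT}, the conjugation map $G/T\times BT\to B(2,G)$ induces an isomorphism
\[
H^4(B(2,G);\Q)\cong H^4(BT;\Q)^W\oplus\bigl(H^2(G/T;\Q)\otimes H^2(BT;\Q)\bigr)^W\,.
\]
Here we have used that $H^4(G/T;\Q)^W=0$. The involution $\phi^{-1}$ acts by $1$ on the first summand and by $-1$ on the second. Its invariant classes are therefore determined by their restrictions to $BT$.

Let $\ch_2=-c_2\in H^4(BG;\Q)$ be the second component of the Chern character. The classes $\varepsilon^*P_2$ and $i^*\ch_2+(i\phi^{-1})^*\ch_2$ are both invariant, and both restrict to $x_1^2+x_2^2+x_3^2$ on $BT$. So they are equal. Now apply $q^*$ and use (b).
\end{proof}

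\begin{proof}[Proof of Theorem \ref{thm:split}]
Suppose that $s\co G\to\Omega E(2,G)$ has a left homotopy inverse. We may take $s$ to be based, with adjoint $\hat s\co\Sigma G\to E(2,G)$. Then $\hat s$ maps $\pi_4(\Sigma G)\cong\Z$ isomorphically onto a direct summand of $\pi_4(E(2,G))$.

As recalled in Remark \ref{rem:sharp}, $E(2,G)$ is $3$-connected and $H^4(E(2,G);\Q)$ is one-dimensional. So a complement to this summand is a torsion group. By (c) and the inclusion $SU(2)\subseteq G$, the map $\cm_*\co\pi_4(E(2,G))\to\pi_4(BG)\cong\Z$ is onto. It follows that $\cm\hat s$ is an isomorphism on $\pi_4$, and hence that $(\cm\hat s)^*c_2$ generates $H^4(\Sigma G;\Z)$.

By Lemma \ref{lem:chern}, the map $\varepsilon q\hat s\co\Sigma G\to M$ then pulls $P_2$ back to a generator. This contradicts Proposition \ref{prop:even}.
\end{proof}

By naturality, $\Omega\cm$ has no section for $SU(3)\times H$ either, where $H$ is any compact Lie group. The same holds for $U(3)$, because the inclusion $SU(3)\subseteq U(3)$ induces an equivalence on $E(2,-)$ \cite[Proposition 1]{V}. For $SU(n)$ with $n\geqslant4$ the argument does not apply, since $P_1^4+P_2^2$ no longer vanishes on $SP^n(BS^1)$.

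\begin{question}
Is there a simple compact Lie group of rank at least two for which $\Omega\cm$ has a section up to homotopy?
\end{question}

\end{document}
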